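# A short proof of the extension theorem for the fractional Laplacian on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica, González and Sáez characterised the fractional Laplacian on certain noncompact manifolds through the Caffarelli–Silvestre extension problem. We give a proof of about one page that works on every complete manifold. Existence and the Neumann formula come from one substitution in an integral. Uniqueness, under an optimal growth condition, comes from one integration by parts. The proof uses no heat kernel bounds, Bessel function theory, weighted Sobolev spaces or trace theorems.

## 1. The theorem

Let $M$ be a connected, complete Riemannian manifold without boundary, and let $\|\cdot\|$ be the norm of $L^2(M)$. Fix $\gamma\in(0,1)$ and put

$$
a=1-2\gamma,\qquad B=y^{-a}\partial_y\,y^a\partial_y,\qquad d_\nu=2^{2\nu-1}\frac{\Gamma(\nu)}{\Gamma(1-\nu)}\quad(0<\nu<1).
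$$

For the product metric on $M\times(0,\infty)$ we have $\operatorname{div}(y^a\nabla u)=y^a(Bu+\Delta u)$, where $\Delta=\Delta_M$. The extension problem is therefore

$$
Bu+\Delta u=0\ \text{ on } M\times(0,\infty),\qquad u(\cdot,0)=f. \tag{1}
$$

Write $u(y)=u(\cdot,y)$. A *solution* of (1) is a function $u\in C([0,\infty);L^2(M))$ with $u(0)=f$ that satisfies the equation in the sense of distributions.

Fractional powers and Sobolev spaces are defined as in [BGS]. The closure $L$ of $-\Delta|_{C_c^\infty(M)}$ is nonnegative and self-adjoint [Str]. By the spectral theorem, a unitary map $h\mapsto\hat h$ from $L^2(M)$ onto some $L^2(X,\mu)$ turns $L$ into multiplication by a function $\lambda\ge0$. For $s\in\mathbb R$, let $H^s$ be the space corresponding to $L^2(X,(1+\lambda)^s\mu)$.

For $s\ge0$ this gives $H^s=(1-\Delta)^{-s/2}L^2(M)$, and $H^{-s}$ is its dual. The operator $(-\Delta)^\nu=L^\nu:H^s\to H^{s-2\nu}$ is multiplication by $\lambda^\nu$. Elements of $H^{-2}$ are distributions on $M$, and $L:L^2\to H^{-2}$ is the distributional $-\Delta$.

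**Theorem.** *Let $s\ge0$ and $f\in H^s$.*

**(a)** *Problem (1) has a solution $u$ that is smooth for $y>0$, satisfies $\|u(y)\|\le\|f\|$, and tends to $f$ in $H^s$ as $y\to0$.*

**(b)** *For this solution,*
$$
(-\Delta)^\gamma f=-d_\gamma\lim_{y\to0}y^a\partial_yu\qquad\text{in the norm of }H^{s-2\gamma}.
$$

**(c)** *It is the only solution with $\liminf_{y\to\infty}y^{-2\gamma}\|u(y)\|=0$.*

Theorem 1.1 of [BGS] is the case $s=\gamma$. There $M$ is also assumed to be noncompact and to satisfy one of the following:

- $M$ is a Cartan–Hadamard manifold;
- the Ricci curvature is bounded below, and unit balls have volume bounded away from zero;
- volume doubling and a local Poincaré inequality hold.

We need none of these assumptions. The statement in [BGS] also leaves two points implicit.

*The sense of the limit.* For $f\in H^\gamma$, the limit in (b) holds in $H^{-\gamma}$. It holds in $L^2$ exactly when $f\in H^{2\gamma}=\operatorname{Dom}(L^\gamma)$. Sufficiency is the case $s=2\gamma$, and conversely an $L^2$ limit forces $\lambda^\gamma\hat f\in L^2(\mu)$.

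*The uniqueness class.* Some restriction is necessary, because adding $y^{2\gamma}$ to $u$ changes neither the equation nor the boundary values. On manifolds of finite volume, this example shows that the condition in (c) cannot be weakened to $\|u(y)\|=O(y^{2\gamma})$. The class in (c) contains all solutions bounded in $L^2$, and hence all those that decay in $L^2$. It also contains all solutions of finite energy (§4.1).

## 2. Previous work and what is new

On $\mathbb R^n$ the extension theorem is due to Caffarelli and Silvestre [CS], with a probabilistic precursor in [MO].

Stinga and Torrea [ST] proved existence and the Neumann formula for nonnegative self-adjoint operators and $f\in\operatorname{Dom}(L^\gamma)$. They proved uniqueness when the spectrum is discrete. Their existence proof is known to apply to every complete manifold; see for example [CG], and [BLS] for Dirichlet spaces.

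The paper [BGS] treats hyperbolic space by Fourier analysis and Bessel asymptotics. For the other manifolds it quotes [ST] and verifies heat kernel bounds, without a separate uniqueness argument.

The closest general results and their methods are as follows.

| Source | Result | Method |
|---|---|---|
| Stinga–Torrea [ST] | As above | Heat semigroup integrals, with separate checks of convergence, domain, differentiability, equation and limits; Bessel's equation for uniqueness |
| Arendt–ter Elst–Warma [AEW] | Data at the $H^\gamma$ level; uniqueness in the energy class for coercive forms | Vector-valued weighted Sobolev spaces, density, interpolation and trace theorems |
| Hauer–He–Liu [HHL] | Unique bounded extension for maximal monotone operators | Monotone operator theory |
| Meichsner–Seifert [MS] | Unique bounded extension and Neumann formula for densely defined sectorial operators | Sectorial functional calculus for the Bessel functions $K_\gamma$ and $I_{\pm\gamma}$ |
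| Musina–Nazarov [MN] | Neumann limit in $H^{-\gamma}$; variational characterisation; higher orders | Recurrences and asymptotics of $K_\gamma$; weighted Sobolev spaces of curves |

Thus the abstract extension theorem is known. **The contribution of this paper is a simpler proof**, with two simplifications.

1. The equation, both boundary limits and the constant $d_\gamma$ follow from one first-order identity and the bound $0\le p_\nu\le1$ for the multiplier defined below. We differentiate in the scale $H^s$, allowing negative $s$. This removes the need for asymptotics, decay estimates and a check that $u(y)\in\operatorname{Dom}(L)$.

2. Uniqueness follows from the elementary inequality (6), proved directly for solutions of the PDE. Even for self-adjoint $L$, the Bessel approach needs the second solution and its growth, while the variational approach needs density and trace theorems. To apply an abstract uniqueness theorem to (1), one must also show that a solution of the PDE solves the operator equation. All of these steps disappear.

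The individual devices have precedents. Formula (2) is the Poisson multiplier of [ST]. Identity (3) is equivalent to a classical Bessel recurrence, from which it is derived in [MS] and [MN]. It reflects the conjugate equation of [CS], where the variable $y^{2\gamma}$ also appears. Passing from scalar multipliers to operators by dominated convergence is standard; compare [KM]. Convexity of the norm is classical for abstract second-order equations [Ba, Br], and the cutoff argument goes back to Gaffney [Ga] and Yau [Ya].

## 3. Proof

Beyond the definitions in §1 and integral calculus, we use two textbook facts.

- *Weyl's lemma:* distributional solutions of a homogeneous elliptic equation with smooth coefficients are smooth.
- *Hopf–Rinow:* closed balls in a complete manifold are compact.

By Weyl's lemma, every solution of (1) is smooth for $y>0$. The slices of its smooth representative equal $u(y)$ for every $y>0$, since both are continuous in $y$ with values in $L^2_{\rm loc}(M)$.

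### Step 1. One substitution

For $0<\nu<1$ and $y,\lambda\ge0$, put $z=\lambda y^2/4$ and

$$
p_\nu(y,\lambda)=\frac1{\Gamma(\nu)}\int_0^\infty e^{-t-z/t}\,t^\nu\,\frac{dt}t. \tag{2}
$$

Then $p_\nu$ is continuous, $0\le p_\nu\le1$, and $p_\nu(0,\lambda)=1$.

Let $y,\lambda>0$. We may differentiate under the integral because $(z/t)e^{-z/t}\le1$. Substituting $\tau=z/t$ then gives

$$
-\Gamma(\nu)\,\frac y2\,\partial_yp_\nu
=\int_0^\infty e^{-t-z/t}\,\frac zt\,t^\nu\,\frac{dt}t
=z^\nu\int_0^\infty e^{-\tau-z/\tau}\,\tau^{1-\nu}\,\frac{d\tau}\tau .
$$

The last integral equals $\Gamma(1-\nu)\,p_{1-\nu}$. Hence

$$
-d_\nu\,y^{1-2\nu}\,\partial_yp_\nu=\lambda^\nu p_{1-\nu}. \tag{3}
$$

This also holds for $\lambda=0$, where both sides vanish.

### Step 2. Existence and the Neumann formula

Let $P^\nu_y=p_\nu(y,L)$. This is a contraction on every $H^r$, and $P_0^\nu=I$. For $h\in H^r$, dominated convergence shows that $y\mapsto P_y^\nu h$ is continuous from $[0,\infty)$ to $H^r$.

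By (3) and the mean value theorem, the difference quotients of $p_\nu(\cdot,\lambda)$ near a fixed $y>0$ are bounded by $C\lambda^\nu$, with $C$ independent of $\lambda$. By dominated convergence again, $y\mapsto P^\nu_yh$ is $C^1$ from $(0,\infty)$ to $H^{r-2\nu}$, and

$$
-d_\nu\,y^{1-2\nu}\,\partial_yP_y^\nu h=P_y^{1-\nu}L^\nu h. \tag{4}
$$

Define $u(y)=P_y^\gamma f$. Then $u\in C([0,\infty);H^s)$, $u(0)=f$ and $\|u(y)\|\le\|f\|$. Taking $\nu=\gamma$ and $h=f$ in (4) gives

$$
-d_\gamma\,y^a\partial_yu=P_y^{1-\gamma}L^\gamma f. \tag{5}
$$

As $y\to0$, the right side tends to $L^\gamma f$ in $H^{s-2\gamma}$. This is the formula in (b).

Now apply $-d_{1-\gamma}\,y^{-a}\partial_y$ to (5), and use (4) with $\nu=1-\gamma$ and $h=L^\gamma f$. Since $d_\gamma d_{1-\gamma}=1$, we obtain

$$
Bu=P_y^\gamma L^{1-\gamma}L^\gamma f=Lu\qquad\text{in } C((0,\infty);H^{-2}).
$$

Thus $Bu+\Delta u=0$ in distributions, and $u$ is a solution of (1). This proves (a) and (b).

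### Step 3. Uniqueness

We claim that every solution $w$ with $w(0)=0$ satisfies

$$
\|w(y)\|\le (y/Y)^{2\gamma}\,\|w(Y)\|\qquad(0<y<Y). \tag{6}
$$

This implies (c). Indeed, let $v$ be a solution as in (c) and take $w=v-u$. Since $\|u(Y)\|\le\|f\|$, the right side of (6) has lower limit zero as $Y\to\infty$. Hence $w=0$.

To prove (6), we may assume that $w$ is real. Fix $Y$ and a point $o\in M$, and let $A=\max_{[0,Y]}\|w\|^2$. For $\varepsilon>0$ put

$$
\chi(x)=\bigl(1-\varepsilon\operatorname{dist}(x,o)\bigr)_+,\qquad
N(y)=\bigl(\varepsilon^2+\|\chi w(y)\|^2\bigr)^{1/2}.
$$

The function $\chi$ is Lipschitz with compact support, and $|\nabla\chi|\le\varepsilon$ almost everywhere. So $N$ is smooth for $y>0$ and continuous at $0$, with $N\ge N(0)=\varepsilon$.

Apply $\tfrac12B$ to $N^2$, use $Bw=-\Delta w$, and integrate by parts on $M$:

$$
\begin{aligned}
N\,BN+(N')^2&=\|\chi\,\partial_yw\|^2-\int_M\chi^2w\,\Delta w\\
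&=\|\chi\,\partial_yw\|^2+\|\nabla_M(\chi w)\|^2-\|w\nabla\chi\|^2 .
\end{aligned}
$$

Since $NN'=\langle\chi w,\chi\,\partial_yw\rangle$, Cauchy–Schwarz gives $|N'|\le\|\chi\,\partial_yw\|$. Therefore $N\,BN\ge-\varepsilon^2A$ on $(0,Y]$, and so $BN\ge-\varepsilon A$ there.

Because $B(y^2)=4(1-\gamma)$, the function

$$
G(y)=N(y)+\frac{\varepsilon A\,y^2}{4(1-\gamma)}
$$

satisfies $BG\ge0$ on $(0,Y]$. This says that $y^aG'=2\gamma\,dG/d(y^{2\gamma})$ is nondecreasing, so $G$ is a convex function of $y^{2\gamma}$. As $G(0)=\varepsilon$,

$$
\|\chi w(y)\|\le G(y)\le\varepsilon+(y/Y)^{2\gamma}\,G(Y).
$$

Let $\varepsilon\to0$. Then $\chi\uparrow1$ and $G(Y)\to\|w(Y)\|$, which gives (6). The theorem is proved. ∎

## 4. Complements

Nothing in this section is needed for the proof above. It shows that the theorem also holds for the other usual notions of solution, and explains why the geometric hypotheses of [BGS] can be dropped.

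### 4.1. Finite energy

*For $f\in H^\gamma$, the function $u$ is the unique finite-energy solution of the equation with trace $f$, and*

$$
\int_0^\infty\!\!\int_My^a\bigl(|\partial_yu|^2+|\nabla_Mu|^2\bigr)=d_\gamma^{-1}\|L^{\gamma/2}f\|^2. \tag{7}
$$

*Proof.* Identity (3), for $\nu=\gamma$ and $\nu=1-\gamma$, gives

$$
y^a\bigl((\partial_yp_\gamma)^2+\lambda p_\gamma^2\bigr)=-d_\gamma^{-1}\lambda^\gamma\,\partial_y(p_\gamma\,p_{1-\gamma}).
$$

For $\lambda>0$, the product $p_\gamma p_{1-\gamma}$ decreases from $1$ to $0$ as $y$ runs over $[0,\infty)$. So the left side has integral $d_\gamma^{-1}\lambda^\gamma$, and this is also true for $\lambda=0$. Integrating against $|\hat f|^2\,d\mu$ and using $\|\nabla_Mh\|=\|L^{1/2}h\|$ for $h\in H^1$ gives (7).

Now let $v$ be any distributional solution of the equation with finite energy $E$ and trace $f$. It is smooth for $y>0$, and Cauchy–Schwarz in the variable $y$ gives

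$$
\|v(y)-v(y')\|^2\le\frac{E}{2\gamma}\,\bigl|y^{2\gamma}-(y')^{2\gamma}\bigr|.
$$

Letting $y'\to0$, we find that $v\in C([0,\infty);L^2)$ and that $\|v(y)\|=O(y^\gamma)$ as $y\to\infty$. By (c), $v=u$. ∎

### 4.2. The equation holds in $L^2$

The inequality $z^ke^{-z/t}\le k!\,t^k$, inserted in (2), gives $\lambda^kp_\nu\le C_{k,\nu}\,y^{-2k}$ for every integer $k\ge0$. So for $h\in H^r$, the curve $y\mapsto P_y^\nu h$ is continuous from $(0,\infty)$ into every $H^m$. Integrating (4) and iterating shows that it is smooth into every $H^m$. In particular $u(y)\in\operatorname{Dom}(L)$ and $Bu=Lu$ in $L^2$ for all $y>0$. This is the sense used in [ST] and [BGS].

### 4.3. Pointwise limits and kernels

Fix an integer $k>\tfrac14\dim M$. Interior elliptic estimates and the Sobolev embedding in a coordinate ball give

$$
|h(x)|\le C_x\|h\|_{H^{2k}},
$$

with $C_x$ locally bounded in $x$. This has three consequences on every complete manifold.

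First, if $s\ge2k+2\gamma$, for example if $f\in C_c^\infty(M)$, then the limits in (a) and (b) are locally uniform.

Second, by §4.2 the functional $f\mapsto u(x,y)$ is bounded on $L^2(M)$ for each $y>0$. It is therefore given by integration against an $L^2$ Poisson kernel.

Third, let $q_t$ be the heat kernel. Apply the estimate to $h=e^{-tL}f$ and $h=Le^{-tL}f$, and take the supremum over $f\in C_c^\infty(M)$ with $\|f\|\le1$. This gives

$$
\|q_t(x,\cdot)\|+\|\partial_tq_t(x,\cdot)\|\le2C_x\sup_{\lambda\ge0}(1+\lambda)^{k+1}e^{-t\lambda}\le C_x'\,(1+t^{-k-1}).
$$

This is hypothesis (III) of [BGS, §3.1], with exponent $k+1$. The geometric assumptions in [BGS] are introduced to verify that hypothesis, which therefore holds without them.
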